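# Nonperturbative suppression of boundary-driven complex spectra in a disordered interacting Hatano–Nelson chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coupling the two ends of a non-reciprocal chain can turn a real many-body spectrum complex. Exact diagonalization of short chains suggests that strong disorder removes this sensitivity, but the fate of large interacting systems is debated. We prove that the sensitivity is removed to all orders in the inverse disorder strength, uniformly in system size. The proof covers any hopping asymmetry, boundary coupling and filling, and makes no assumption on level statistics. For large disorder $W$ and other couplings bounded by $J$, the imaginary part per site of every eigenenergy is at most $J\exp[-\lfloor(W/J)^{1/64}\rfloor]$ in the thermodynamic limit. A bound of the same form holds for the steady current. A density-wave state keeps its imbalance, and shows no macroscopic skin effect, for stretched-exponentially long times. At fixed strong disorder, the growth rate also vanishes as a high power of the non-reciprocity. We obtain an exactly real spectrum when $W$ exceeds a power of the system size. Exact reality at fixed $W$ is not established.

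## I. Introduction

Non-reciprocal hopping makes the spectrum of a lattice system depend strongly on its boundary. In the Hatano–Nelson chain [1], open ends give real energies and the non-Hermitian skin effect, while a weak link between the ends can give complex energies [2]. A random potential competes with this effect. For a single particle the competition is understood rigorously [3].

For interacting particles, Hamazaki, Kawabata and Ueda [4] found numerically a real-complex transition close to the many-body localization (MBL) transition. Suthar [5] added a variable boundary coupling and studied chains of up to 16 sites. There, a small coupling produces complex energies at weak disorder, whereas strong disorder restores a real spectrum and a persistent imbalance. Phenomenological arguments relate the transition to localization lengths and avalanches [6–8], and finite-size data may separate the spectral and eigenstate transitions [9]. Later, Brighi *et al.* [10] found a steady current that decays with disorder but remains nonzero far beyond the apparent transition. The thermodynamic limit is regarded as unsettled [11].

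Rigorous many-body results have mainly concerned Hermitian chains. For regularly distributed couplings, proofs of MBL assume limited level attraction [12–14]. Without that assumption, localization is known in rare segments [15], and very slow dynamics has been established [16,17]. These estimates do not carry over directly to a non-reciprocal chain. They control operator tails of length $r$ by $e^{-r/\xi}$, but an imaginary vector potential $g$ can amplify such a tail by $e^{gr^2/4}$.

In this work, we turn the strong-disorder finding of Ref. [5] into bounds that hold in arbitrarily long chains, including those with hopping in both directions. The main idea is that the total imaginary flux is fixed, but its position is not. We move it away from resonant regions and into nonresonant segments, where local similarity transformations absorb it. The resonant regions are left Hermitian and never have to be diagonalized.

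Section II introduces the model and its gauge freedom. Section III gives the spectral and dynamical results with their proofs. Section IV summarizes what is and is not established.

## II. Model Hamiltonian

We consider the spinless-fermion chain of Ref. [5],

$$
H=-\sum_{j=1}^{L-1}\big(J_Lc_j^\dagger c_{j+1}+J_Rc_{j+1}^\dagger c_j\big)+\delta\big(c_1^\dagger c_L+c_L^\dagger c_1\big)+V\sum_j n_jn_{j+1}+\sum_j\epsilon_jn_j .
\tag{1}
$$

Here $0\le J_L\le J_R$, $J_R>0$, and $V,\delta$ are real. The interaction may include or omit the bond $(L,1)$. The $\epsilon_j$ are independent and uniform on $[-W,W]$. We fix any $J\ge\max(J_R,|V|,|\delta|)$.

The sector with $N$ particles has dimension $\mathcal D$ and eigenenergies $E_a$, ordered by their real parts. An overline denotes the disorder average, and $C$ denotes absolute constants that may change from line to line.

At fixed $N$, the Jordan–Wigner transformation gives hard-core bosons and multiplies $\delta$ by $(-1)^{N-1}$. We work with these bosons, keep the symbols $c_j$, and allow either sign of $\delta$. Operators on disjoint sets of sites then commute, and $H$ is a real matrix in the occupation basis.

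Let $b$ label the bond $(b,b+1)$, with sites counted modulo $L$. For a real *tilt* $\varphi_b$ on each bond, define

$$
H[\varphi]=\sum_{b=1}^{L}\tau_b\big(e^{\varphi_b}c_{b+1}^\dagger c_b+e^{-\varphi_b}c_b^\dagger c_{b+1}\big)+V\sum_jn_jn_{j+1}+\sum_j\epsilon_jn_j ,
\tag{2}
$$

with $\tau_b=-\tau$ for $b<L$ and $\tau_L=\pm\delta$. If $J_L>0$, Eq. (1) has this form with $\tau=\sqrt{J_LJ_R}$, bulk tilt $g=\frac12\ln(J_R/J_L)$, and $\varphi_L=0$.

The imaginary gauge transformation [1] $\Gamma_u=\exp(\sum_ju_jn_j)$ acts as

$$
\Gamma_uH[\varphi]\Gamma_u^{-1}=H[\varphi+\nabla u],\qquad(\nabla u)_b=u_{b+1}-u_b .
\tag{3}
$$

Its condition number is $\|\Gamma_u\|\|\Gamma_u^{-1}\|=\exp(\sum_j|u_j|)$. Moving an amount $\theta$ of tilt through $d$ sites adds at most $|\theta|d$ to $\sum_j|u_j|$. We call this the *cost* of the move.

## III. Results and Discussions

### A. Real-complex transition of eigenenergies

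We first state the spectral result. The anti-Hermitian part of $H$ gives only $|\mathrm{Im}\,E_a|\le(J_R-J_L)L/2$, whatever the disorder.

**Theorem 1.** There is an absolute constant $w_0$ with the following property. Let $w$ be an integer with

$$
w_0\le w\le(W/J)^{1/64},\qquad L\ge w^6 .
\tag{4}
$$

With probability at least $1-e^{-L/w^8}$, for every $N$,

$$
\max_a|\mathrm{Im}\,E_a|\le JLe^{-w},
\tag{5}
$$

$$
\Big[\frac1{\mathcal D}\sum_a(\mathrm{Im}\,E_a)^2\Big]^{1/2}\le J\sqrt L\,e^{-w},
\tag{6}
$$

$$
\Big[\frac1{\mathcal D}\sum_a|E_a(\delta)-E_a(0)|^2\Big]^{1/2}\le|\delta|+J\sqrt L\,e^{-w}.
\tag{7}
$$

At fixed large $W$, the Borel–Cantelli lemma gives, almost surely,

$$
\limsup_{L\to\infty}\frac1L\max_a|\mathrm{Im}\,E_a|\le J\exp\big[-\lfloor(W/J)^{1/64}\rfloor\big].
\tag{8}
$$

The growth rate per site therefore vanishes faster than every power of $J/W$. Equations (6) and (7) give the same suppression on the scale $\sqrt L$ of typical many-body energies.

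The theorem also limits finite-size drift. The complex fraction $f_{\rm im}$ of Ref. [5] counts eigenenergies whose imaginary part exceeds a fixed cutoff. Taking $w=\lceil2\ln L\rceil$ shows that $\max_a|\mathrm{Im}\,E_a|\le J/L$ with probability tending to one whenever $W\ge J(3\ln L)^{64}$. For any fixed cutoff, the disorder needed to suppress $f_{\rm im}$ thus grows at most as a power of $\ln L$.

These bounds follow from a normal form. Write $\|R\|_{\rm rms}^2=\mathcal D^{-1}\mathrm{Tr}\,R^\dagger R$, with the trace over the $N$-particle sector.

**Proposition 2.** Assume Eq. (4). Set $J_L'=\max(J_L,J_Re^{-4w})$, and let $K$ be the Hermitian operator $H[0]$ with $\tau=\sqrt{J_L'J_R}$. There are an event $\Omega$ and a random variable $\kappa\ge0$, both independent of the choice of $\delta$ and $N$, such that

$$
\mathbb P(\Omega)\ge1-e^{-L/w^8},\qquad\overline\kappa\le Cw^{-2}.
$$

On $\Omega$, for every $v\in[-\frac12,\frac12]^L$, there is a number-conserving invertible $S$ with

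$$
S^{-1}\,\Gamma_vH\Gamma_v^{-1}\,S=K+R,\qquad\|S\|\|S^{-1}\|\le e^{\kappa L},
\tag{9}
$$

$$
\|R\|\le\tfrac13JLe^{-w},\qquad\|R\|_{\rm rms}\le\tfrac13J\sqrt L\,e^{-w}.
\tag{10}
$$

The proposition is proved in Secs. III B and III C. The parameter $v$ and the bound on $S$ are needed only for the dynamics.

*Proof of Theorem 1.* Take $v=0$. Since $K$ is Hermitian, $|\mathrm{Im}\,E_a|\le\|R\|$, which gives Eq. (5).

Kahan's inequality [18] states that, if $\lambda_a$ are the ordered eigenvalues of a Hermitian $K$ and $E_a$ are those of $K+R$ ordered by real part, then $\sum_a|E_a-\lambda_a|^2\le2\,\mathrm{Tr}\,R^\dagger R$. This gives Eq. (6).

Weyl's inequality gives $|\lambda_a(\delta)-\lambda_a(0)|\le|\delta|$. Applying Kahan's inequality at both $\delta$ and $0$ proves Eq. (7), because $2\sqrt2/3<1$. ∎

### B. Diagonalization of nonresonant segments

We next treat a finite segment by a Newton iteration. Schemes of this kind, including the separate expansion of a denominator to the left and right, appear in Refs. [12,15]. We need only finitely many steps, which permits a short proof. We run the scheme on non-symmetric matrices and keep track of its gauge covariance.

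Let $\Lambda$ be a chain of $n\ge2$ sites. Put $Z=\sum_jh_jn_j$, with $h_j$ independent and uniform on $[-1,1]$.

For a matrix $M$ in the occupation basis, let $|M|$ be the largest of its absolute row sums and absolute column sums. This norm is submultiplicative, dominates $\|M\|$, and is unchanged by tensoring with an identity. If $M$ depends on $h$, put $|M|_*=|M|+\max_j|\partial_{h_j}M|$. This is also submultiplicative.

An *interaction* $F$ is a family of real number-conserving matrices $F_I$, supported on intervals $I\subset\Lambda$ and continuously differentiable in $h$. Write $\hat F=\sum_IF_I$ and $d(I)=|I|-1$, and define

$$
\mathcal N_\mu(F)=\sup_h\sum_I2^{\mu d(I)}|F_I|_*,\qquad\mu\ge0 .
$$

We form commutators of interactions by assigning $[F_I,G_{I'}]$ to $I\cup I'$ when the intervals overlap. Since $d(I\cup I')\le d(I)+d(I')$ in that case,

$$
\mathcal N_\mu([F,G])\le2\,\mathcal N_\mu(F)\,\mathcal N_\mu(G).
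\tag{11}
$$

**Lemma 3.** There is an absolute constant $c_1>0$ with the following property. Let $r\ge1$ be an integer, $0<\alpha\le\frac12$, and $\mu_k=5+20(r-k)$. Let $P$ be an $h$-independent interaction with $\eta:=\mathcal N_{\mu_0}(P)\le c_1\alpha^2$. Then there are interactions $A_0,\dots,A_{r-1}$ and $P_r$, and a diagonal interaction $D$, such that:

1. $\sum_k\mathcal N_5(A_k)\le\frac1{16}$ and $\mathcal N_5(P_r)\le16^{1-2^r}\eta$.
2. On an event of probability at least $1-16rn\alpha$, the matrix $U=e^{\hat A_0}\cdots e^{\hat A_{r-1}}$ satisfies
$$U^{-1}(Z+\hat P)U=Z+\hat D+\hat P_r .$$
On this event, any two diagonal entries of $Z+\hat D$ differ by at least $\alpha2^{-5n}$.
3. If $\Gamma_uP\Gamma_u^{-1}$ also satisfies the hypothesis, it yields the same $D$ and the same event. Its $A_k$ and $P_r$ are the termwise conjugates by $\Gamma_u$ of those for $P$.

*Proof.* Start from $D_0=0$ and $P_0=P$. At step $k$, split each term of $P_k$ into diagonal and off-diagonal parts, $P_k=P_k^{\rm d}+P_k^{\rm o}$, and set $D_{k+1}=D_k+P_k^{\rm d}$. We assume for the moment, and verify below, that

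$$
\mathcal N_{\mu_{k+1}}(D_{k+1})\le\alpha/2 .
\tag{12}
$$

*The generator.* Fix a smooth function $f$ with $f(t)=1/t$ for $|t|\ge1$. Put

$$
\alpha_I=\alpha2^{-5d(I)},\qquad f_I(\omega)=\alpha_I^{-1}f(\omega/\alpha_I).
$$

Then $|f_I^{(m)}|\le C\alpha_I^{-m-1}$ for $m\le3$.

Let $x\ne y$ be configurations that agree outside $I$. For an interval $X\supset I$, define

$$
\omega_X=Z(y)-Z(x)+\sum_{Y\subset X}\big[D_{k+1,Y}(y)-D_{k+1,Y}(x)\big].
$$

Only intervals $Y$ that meet $I$ contribute, and $\omega_X$ depends only on the occupations in $X$. We define $\hat A_k$ as the sum over $I$ of the matrices with entries $-(P^{\rm o}_{k,I})_{yx}f_I(\omega_\Lambda)$.

To write $A_k$ as an interaction, let $X(s,s')\subset\Lambda$ be $I$ extended by $s$ sites to the left and $s'$ sites to the right. Set $F(s,s')=f_I(\omega_{X(s,s')})$, with $F=0$ if either argument is $-1$. The double differences

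$$
G(s,s')=F(s,s')-F(s-1,s')-F(s,s'-1)+F(s-1,s'-1)
$$

sum to $f_I(\omega_\Lambda)$. We assign the matrix with entries $-(P^{\rm o}_{k,I})_{yx}G(s,s')$ to the interval $X(s,s')$.

For $s\ge1$, let $l_s=2\sum_Y|D_{k+1,Y}|_*$, summed over intervals that meet $I$ and begin exactly $s$ sites to its left. Define $l'_{s'}$ in the same way on the right, and put $z_{ss'}=2|D_{k+1,X(s,s')}|_*$. With $\mu=\mu_{k+1}$, Eq. (12) gives

$$
\sum_s2^{\mu s}l_s\le\alpha,\qquad\sum_{s'}2^{\mu s'}l'_{s'}\le\alpha,\qquad\sum_{s,s'}2^{\mu(s+s')}z_{ss'}\le\alpha .
\tag{13}
$$

For $s,s'\ge1$, interpolate the four frequencies in $G$ by $\omega=\omega_0+\sigma a+\sigma'a'+\sigma\sigma'z$, with $\sigma,\sigma'\in[0,1]$. Then

$$
G(s,s')=\int_0^1\!\!\int_0^1\big[f_I'(\omega)z+f_I''(\omega)(a+\sigma'z)(a'+\sigma z)\big]\,d\sigma\,d\sigma' .
$$

The factors $z$, $a+\sigma'z$ and $a'+\sigma z$, together with their $h$-derivatives, are bounded by $z_{ss'}$, $l_s$ and $l'_{s'}$ respectively. Also $|\partial_{h_j}\omega|\le2$. Hence, uniformly in $x$ and $y$,

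$$
|G(s,s')|_*\le C\big(\alpha_I^{-3}z_{ss'}+\alpha_I^{-4}l_sl'_{s'}\big).
$$

The one-variable version of this argument gives $|G(s,0)|_*\le C\alpha_I^{-3}l_s$ and $|G(0,s')|_*\le C\alpha_I^{-3}l'_{s'}$. Finally, $|G(0,0)|_*\le C\alpha_I^{-2}$.

By Eq. (13), the sum of these bounds with weights $2^{\mu(s+s')}$ is at most

$$
C\alpha_I^{-2}(1+\alpha/\alpha_I)^2\le C\alpha^{-2}2^{20d(I)} .
$$

Since $\mu_k=\mu_{k+1}+20$, there is an absolute $C_1\ge1$ such that

$$
\mathcal N_{\mu_{k+1}}(A_k)\le C_1\alpha^{-2}\mathcal N_{\mu_k}(P_k).
\tag{14}
$$

*The iteration.* With $\mathrm{ad}_kF=[F,A_k]$, define, for all $h$,

$$
P_{k+1}=\sum_{m\ge1}\frac m{(m+1)!}\,\mathrm{ad}_k^mP_k^{\rm o}.
\tag{15}
$$

Put $\eta_k=\mathcal N_{\mu_k}(P_k)$ and $\lambda=2C_1\alpha^{-2}$. The coefficients in Eq. (15) sum to one. Equations (11) and (14) therefore give $\eta_{k+1}\le\lambda\eta_k^2$ whenever $\lambda\eta_k\le1$.

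Choose $c_1=1/(32C_1)$, so that $\lambda\eta\le1/16$. Inductively,

$$
\eta_k\le16^{1-2^k}\eta,\qquad\mathcal N_{\mu_{k+1}}(A_k)\le\tfrac12\,16^{-2^k}.
$$

In particular $\sum_{i\le k}\eta_i\le2\eta\le\alpha/2$, which verifies Eq. (12) at each step. This proves item 1, and we set $D=D_r$.

*Resonances.* Call $h$ nonresonant if $|\omega_\Lambda|\ge\alpha_I$ for every $k<r$, every $I$ with $d(I)\ge1$, and every pair $x\ne y$ agreeing outside $I$. Number-conserving terms on a single site are diagonal, so for nonresonant $h$ we have $[Z+\hat D_{k+1},\hat A_k]=-\hat P_k^{\rm o}$. Expanding the exponentials gives

$$
e^{-\hat A_k}(Z+\hat D_k+\hat P_k)e^{\hat A_k}=Z+\hat D_{k+1}+\hat P_{k+1}.
$$

The condition with $k=r-1$ and $I=\Lambda$ gives the stated level separation.

To bound the probability, fix $k$ and $I$, and write $d=d(I)$. Let $X$ extend $I$ by $d$ sites on each side, within $\Lambda$. Equation (12) implies $|\omega_\Lambda-\omega_X|\le\alpha_I$, so a resonance requires $|\omega_X|<2\alpha_I$.

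There are at most $4^{d+1}2^{2d}=4\cdot16^d$ relevant pairs of configurations on $X$. For each pair, choose $j$ with $x_j\ne y_j$. Then $\omega_X$ is monotone in $h_j$ with slope at least $\frac12$ in absolute value, so $\mathbb P(|\omega_X|<2\alpha_I)\le4\alpha_I$. The total failure probability is at most

$$
rn\sum_{d\ge1}16\cdot16^d\,\alpha\,32^{-d}=16rn\alpha .
$$

This proves item 2.

Finally, conjugation by $\Gamma_u$ multiplies the entry $(y,x)$ by $\exp[\sum_ju_j(y_j-x_j)]$. It preserves supports, products and diagonal parts, and leaves every $\omega_X$ unchanged. Item 3 follows by induction. ∎

When the whole ring is nonresonant, the lemma gives exact reality.

**Theorem 4.** For all sufficiently large $L$ and all $W\ge JL^{48}$, the spectrum of $H$ is real and simple in every particle sector with probability at least $1-1/L$.

*Proof.* Order the sites as $1,L,2,L-1,\dots$, so that every bond lies in an interval with $d\le2$. Apply Lemma 3 to $H/W$, with $\alpha=L^{-3}$ and $2L\le2^r<4L$. The hypothesis holds because

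$$
\eta\le CL\,2^{2\mu_0}J/W\le CL^{41}J/W\le CL^{-7}.
$$

Allowing for both signs of $\delta$, the failure probability is at most $32r/L^2\le1/L$.

The row sums of $\hat P_r$ are at most $16^{1-2L}\eta<\frac12\alpha2^{-5L}$. The Gershgorin discs of radius $|\hat P_r|$ about the entries of $Z+\hat D$ are therefore disjoint, and each contains exactly one eigenvalue. The matrix is real and each disc is symmetric about the real axis, so that eigenvalue is real. ∎

### C. Removal of the non-reciprocity

We now prove Proposition 2. Throughout, $w_0$ is taken sufficiently large.

*Reference tilt.* Put $g=\frac12\ln(J_R/J_L')\in[0,2w]$. Let $\varphi^0_b=g$ for $b<L$ and $\varphi^0_L=0$. Then

$$
H=H[\varphi^0]+B,\qquad B=(J_L'-J_L)\sum_{b<L}c_b^\dagger c_{b+1}.
\tag{16}
$$

The amplitudes in $B$ are at most $Je^{-4w}$. This term allows us to include $J_L=0$. After conjugation by $\Gamma_v$, the tilt is $\varphi^0+\nabla v$, which is bounded by $3w$ in absolute value.

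*Cells.* Set $\ell=w^6$. Divide the sites into $\nu=\lfloor L/\ell\rfloor$ consecutive cells with lengths in $[\ell,2\ell)$. Each cell owns its internal bonds and the bond leading to the next cell.

The *interior* $\Lambda$ of a cell $\mathcal C$ omits its two end sites. Its *core* consists of the internal bonds whose sites are at distance at least $w$ from both ends. A cell owns $2w+1$ bonds outside its core. We write $H_\Lambda[\varphi]$ and $H_{\mathcal C}[\varphi]$ for the open-chain restrictions of Eq. (2).

Suppose that $\varphi$ is supported on the core and $|\varphi_b|\le g+3$. All hopping amplitudes are then at most $e^3J$. Apply Lemma 3 to $H_\Lambda[\varphi]/W$, with $\alpha=w^{-18}$ and $w\le2^r<2w$. Its hypothesis holds because

$$
\eta\le C\ell\,2^{\mu_0}J/W\le Cw^{26}J/W\le Cw^{-38}.
\tag{17}
$$

On an open segment every tilt is a gradient. By item 3, the nonresonance event is therefore the same for all such $\varphi$. Call the cell *good* on this event and *bad* otherwise. Different cells are independent, and each is bad with probability at most

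$$
p:=w^{-11}\ge32r\ell\alpha .
$$

*A good cell absorbs its tilt.* Let $U_\varphi$ be the transformation from Lemma 3, and set $S_{\mathcal C}=U_\varphi U_0^{-1}$. This operator is supported in $\Lambda$ and has condition number at most $e^{1/4}$. We claim that

$$
\big\|S_{\mathcal C}^{-1}H_{\mathcal C}[\varphi]S_{\mathcal C}-H_{\mathcal C}[0]\big\|\le Je^{-2w}.
\tag{18}
$$

Let $T$ be the interaction formed by the two bonds that join $\Lambda$ to the end sites. By Eq. (11), $U_\varphi^{-1}\hat TU_\varphi=\hat T^\varphi$ for an interaction on $\mathcal C$ with $\mathcal N_5(T^\varphi)\le CJ$. Every term of $T^\varphi$ contains an end site.

Write $\varphi=\nabla u$ on $\mathcal C$. The end bonds have zero tilt, so item 3 gives $T_I^\varphi=\Gamma_uT_I^0\Gamma_u^{-1}$. If $I$ contains no core bond, then $u$ is constant on $I$, and number conservation gives $T_I^\varphi=T_I^0$. Every other term has $d(I)\ge w$. Hence $\|\hat T^\varphi-\hat T^0\|\le CJ\,32^{-w}$.

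The diagonal interaction $D$ is the same for $\varphi$ and $0$. The operator in Eq. (18) therefore equals

$$
U_0\big[W(\hat P_r^\varphi-\hat P_r^0)+\hat T^\varphi-\hat T^0\big]U_0^{-1}.
$$

By item 1 and Eq. (17), its norm is at most $CJw^{26}16^{-w}\le Je^{-2w}$. This proves the claim.

*Moving the tilt into good cores.* In each good cell, spread the tilt of the left non-core bonds evenly over the first $9w^2$ core bonds. Do the same on the right with the last $9w^2$ core bonds. Each core tilt changes by at most one, and the cost is at most $Cw^4$ per cell.

The bonds owned by a bad cell carry total absolute tilt at most $6w\ell$. Divide it into $M=12w$ identical packets, each of absolute size at most $\ell/2$. A good core has at least $\ell/2$ bonds. It can therefore receive one packet, spread evenly, while each of its tilts changes by at most one more.

We assign packets to good cells with a cyclic version of Lindley's queue recursion [19]. Let $\xi_i=M$ for a bad cell and $\xi_i=-1$ for a good one. Define

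$$
\Omega=\Big\{\sum_{i=1}^\nu\xi_i<0\Big\},\qquad q_i=\max_{0\le k\le\nu}\Sigma_{i,k},\qquad\Sigma_{i,k}=\sum_{j=0}^{k-1}\xi_{i-j},
$$

with indices modulo $\nu$. On $\Omega$, we have $q_i=\max(0,q_{i-1}+\xi_i)$. Some $q_i$ is zero, since otherwise summing this recursion would give $\sum_i\xi_i=0$.

Start just after such a cell and travel once around the ring. Each bad cell adds its packets to the queue, and each good cell takes one if any is waiting. Exactly $q_i$ packets pass from cell $i$ to cell $i+1$, and all packets are delivered. A packet that crosses $k\ge1$ cell boundaries travels at most $4\ell k$ sites. The total cost of these moves is thus at most $2\ell^2\sum_iq_i$.

For the probability estimates, note that

$$
\overline{e^{\xi_i/M}}\le ep+e^{-1/M}\le\rho:=1-\frac1{4M}.
$$

It follows that $\mathbb P(\Omega^c)\le\rho^\nu\le e^{-L/w^8}$.

A positive $\Sigma_{i,k}$ requires a bad cell among its $k$ terms. Moreover, $\Sigma_{i,k}\le Me^{\Sigma_{i,k}/M}$. Summing over the position of that bad cell gives

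$$
\overline{q_i}\le\sum_{k\ge1}Mk\,ep\,\rho^{k-1}=16eM^3p\le Cw^{-8}.
\tag{19}
$$

*Assembly.* Let $\Gamma_u$ implement all these moves, and let $\varphi=\varphi^0+\nabla(u+v)$. This tilt vanishes outside the good cores, and $|\varphi_b-g|\le3$ on them. Set $S_{\mathcal C}=1$ on bad cells and

$$
S=\Gamma_u^{-1}\prod_{\mathcal C}S_{\mathcal C}.
$$

Its condition number is at most $e^{\kappa L}$, where

$$
\kappa L=Cw^4\nu+2\ell^2\sum_iq_i+\nu/4 .
$$

This quantity does not depend on $v$, and Eq. (19) gives $\overline\kappa\le Cw^{-2}$.

The gauge transformations multiply the amplitude of $B$ on bond $b$ by $e^{g-\varphi_b}\le e^{2w}$. Its amplitudes are then at most $Je^{-2w}$. The operators $S_{\mathcal C}$ commute with all bonds between cells. Equation (18) therefore yields Eq. (9), where $R$ consists of

- one term per cell, of norm at most $5\ell Je^{-2w}$;
- at most one term per bond between cells, of norm at most $Je^{-2w}$.

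Thus $\|R\|\le6LJe^{-2w}$.

Within each of these two families, the supports are disjoint. Each term conserves particle number and has zero trace in every particle sector of its support. Indeed, similarity transformations preserve these traces, and hopping terms do not contribute to them. Distinct terms of one family are consequently orthogonal for the trace over the $N$-particle sector. Hence

$$
\|R\|_{\rm rms}\le6\ell\sqrt\nu\,Je^{-2w}\le6w^3\sqrt L\,Je^{-2w}.
$$

Both estimates imply Eq. (10). ∎

### D. Weak non-reciprocity and rare regions

We now fix the disorder and let the non-reciprocity become small. The total tilt can then be placed in rare, long localized segments. This adapts the bottleneck argument for Hermitian subdiffusion [15,20] to the complex spectrum.

**Theorem 5.** There is an absolute constant $c>0$ such that the following holds for sufficiently large $W/J$. Put $A=(W/J)^c$. If $0<g=\frac12\ln(J_R/J_L)\le A^{-3}$, then almost surely

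$$
\limsup_{L\to\infty}\frac1L\max_{N,a}|\mathrm{Im}\,E_a|\le Jg^{A}.
\tag{20}
$$

For comparison, the growth rate per site of the clean noninteracting periodic ring is linear in $g$.

We use the following case of Theorem 1 of De Roeck, Giacomin, Huveneers and Prośniak [15]. Consider

$$
\sum_j\theta_j\sigma_j^z+\sum_I(\gamma/2)^{|I|}W_I
$$

on $n$ sites. The $\theta_j$ are independent and uniform on $[0,1]$, and each $W_I$ is a fixed Hermitian operator on the interval $I$ with $\|W_I\|\le1$. There are constants $\gamma_0,c_2,c_3>0$ such that, for $\gamma<\gamma_0$, with probability at least $\exp(-\gamma^{c_3}n)$, a unitary $U$ diagonalizes this operator and has the following property. For every $O$ supported on an interval,

$$
U^\dagger OU=\sum_{s\ge0}O_s,\qquad\|O_s\|\le\gamma^{c_2s}\|O\|,
\tag{21}
$$

where $O_s$ is supported within distance $s$ of that interval.

*Proof of Theorem 5.* Take $\tau=\sqrt{J_LJ_R}$ and $K=H[0]$. Use consecutive cells of length $m=\lceil A\ln(1/g)\rceil\ge20$, and leave any remaining sites untouched.

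For a cell interior $\Lambda$ with number operator $N_\Lambda$, the operator $K_\Lambda/W+N_\Lambda$ has the above form up to a constant, with $\gamma=2\sqrt{J/W}$. Call the cell good if Eq. (21) holds. Put $c=c_3/4$, so that $A\gamma^{c_3}\le1/4$ for large $W/J$.

The spectrum of $K_\Lambda/W+N_\Lambda$ is almost surely simple. Its discriminant is a polynomial in the fields, and it is nonzero for large fields with distinct subset sums. Thus $U^\dagger N_\Lambda U$ is diagonal.

Let $Q$ count the particles in $\Lambda$ to the right of the central bond $b$. Writing "off" for the off-diagonal part, put

$$
X=U\,\mathrm{off}(U^\dagger QU)\,U^\dagger,\qquad\tilde Q=Q-X .
$$

The operator $\tilde Q$ is Hermitian, commutes with $K_\Lambda$ and $N_\Lambda$, and satisfies $0\le\tilde Q\le m-2$. Since $U^\dagger N_\Lambda U$ is diagonal,

$$
U^\dagger XU=\sum_{j>b}\mathrm{off}(U^\dagger n_jU)=-\sum_{j\le b}\mathrm{off}(U^\dagger n_jU).
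\tag{22}
$$

Taking the off-diagonal part preserves supports and at most doubles the norm.

Use the first sum in Eq. (22) for the left end bond of the cell, and the second for the right end bond. Each end bond is a sum of three products of single-site operators, so Eq. (21) applies to its factors in $\Lambda$. Truncating at distance $m/5$ makes the relevant supports disjoint. Therefore

$$
\|[X,\hat T]\|\le CJm\gamma^{c_2m/5},
$$

where $\hat T$ is the sum of the two end bonds.

Let $n_m$ be the occupation of the right end site. The operator $Q+n_m$ commutes with $\hat T$, so $[\tilde Q+n_m,K_{\mathcal C}]=-[X,\hat T]$. Place a tilt $\phi\in[0,1]$ on bond $b$ alone, and set $S_{\mathcal C}=e^{\phi Q}e^{-\phi\tilde Q}$. This operator is supported in $\Lambda$, and

$$
S_{\mathcal C}^{-1}H_{\mathcal C}[\phi]S_{\mathcal C}=e^{\phi(\tilde Q+n_m)}K_{\mathcal C}\,e^{-\phi(\tilde Q+n_m)}.
$$

Differentiating in $\phi$ shows that this differs from $K_{\mathcal C}$ by at most $CJme^m\gamma^{c_2m/5}\le Je^{-m}$, for small $\gamma$.

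By the law of large numbers, almost surely there are at least $Le^{-\gamma^{c_3}m}/(2m)$ good cells for all large $L$. Use Eq. (3) to share the total tilt $g(L-1)$ equally among their central bonds. Each share is at most

$$
2gm\,e^{\gamma^{c_3}m}\le4e\,g^{5/12}\ln(1/g)\le1 .
$$

Thus $H$ is similar to $K$ plus an operator of norm at most $(L/m)Je^{-m}\le LJg^A$. ∎

### E. Dynamical properties

We finally consider the normalized evolution used in Ref. [5],

$$
|\psi_t\rangle=\frac{e^{-iHt}|\psi_0\rangle}{\|e^{-iHt}|\psi_0\rangle\|}.
$$

Eigenvalue bounds alone do not control this state, because $H$ is not normal. The bound on the condition number in Proposition 2 supplies the missing information.

For an occupation state $x$, define the fraction of changed sites $m_x$. Define also the bulk current per site $\mathcal J$:

$$
m_x=\frac1L\sum_j|n_j-x_j|,\qquad\mathcal J=\frac iL\sum_{j<L}\big(c_{j+1}^\dagger c_j-c_j^\dagger c_{j+1}\big).
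$$

**Theorem 6.** Assume Eq. (4). For evolution starting from $|\psi_0\rangle=|x\rangle$,

$$
\overline{\max_x\ \sup_{J|t|\le e^w/w^2}\langle m_x\rangle_t}\le Cw^{-2}+e^{-L/w^8}.
\tag{23}
$$

On the event $\Omega$, for every initial state of fixed particle number,

$$
(J_R-J_L)\limsup_{t\to\infty}\Big|\frac1t\int_0^t\langle\mathcal J\rangle_s\,ds\Big|\le Je^{-w}.
\tag{24}
$$

*Proof.* Since $K$ is Hermitian, $\|e^{-i(K+R)t}\|\le e^{|t|\|R\|}$. On $\Omega$, Proposition 2 therefore gives, for every allowed $v$ and every real $t$,

$$
\|\Gamma_ve^{-iHt}\Gamma_v^{-1}\|\le e^{\Phi L},\qquad\Phi=\kappa+\tfrac13J|t|e^{-w}.
\tag{25}
$$

Taking $v=0$ at times $t$ and $-t$ shows that, for any unit vector,

$$
e^{-\Phi L}\le\|e^{-iHt}|\psi_0\rangle\|\le e^{\Phi L}.
\tag{26}
$$

Now choose $v_j=\frac12-x_j$. Then $\Gamma_v$ is proportional to $e^{Lm_x/2}$, and $m_x|x\rangle=0$. Equation (25) gives $\|e^{Lm_x/2}e^{-iHt}|x\rangle\|\le e^{\Phi L}$. Dividing by the lower bound in Eq. (26) yields

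$$
\langle e^{Lm_x}\rangle_t\le e^{4\Phi L}.
$$

Jensen's inequality gives $\langle m_x\rangle_t\le4\Phi$. Averaging over disorder, with $m_x\le1$ outside $\Omega$, proves Eq. (23).

For the current, direct differentiation gives

$$
\frac d{dt}\ln\|e^{-iHt}|\psi_0\rangle\|^2=\langle i(H^\dagger-H)\rangle_t=(J_R-J_L)L\langle\mathcal J\rangle_t .
$$

Integrating and using Eq. (26) proves Eq. (24). ∎

For the density wave $|1010\cdots\rangle$, the imbalance normalized to one at $t=0$ equals $1-2\langle m_x\rangle_t$. In the thermodynamic limit its disorder average remains at least $1-Cw^{-2}$ throughout the time window of Eq. (23).

A macroscopic accumulation of particles at one end is excluded in the same window. This includes the open unidirectional chain, for which the short-chain data of Ref. [5] suggested that the skin effect dominates even at strong disorder. Equation (24) is consistent with the rapidly decreasing current reported in Ref. [10], and it rules out a power-law decay with disorder.

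## IV. Conclusions

We have shown that the strongly disordered interacting Hatano–Nelson chain is similar to a Hermitian chain, up to a remainder per site that is stretched-exponentially small in $W/J$. This holds in the thermodynamic limit for any hopping asymmetry, boundary coupling and filling. It bounds the imaginary energies, the spectral response to the boundary and the steady current, and it preserves the imbalance for stretched-exponentially long times. The disorder needed to suppress the complex fraction at a fixed cutoff drifts at most polylogarithmically with system size.

We have not proved that the spectrum is exactly real at fixed $W$ as $L\to\infty$. Our bounds allow either a sharp transition or a nonperturbatively small residual growth rate. They do not address the weak-disorder side. The exponents are not optimized, and the disorder required is far larger than in existing simulations. A natural next step is to combine the redistribution of tilt used here with the multiscale treatment of resonances in Refs. [13,14].
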